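\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Monotone homogeneity and Omiljanowski's dendrite]{Monotone homogeneity and Omiljanowski's dendrite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the dendrites that are homogeneous with respect to monotone maps: a nondegenerate dendrite has this property exactly when it contains Omiljanowski's dendrite $L_0$. This answers a question of J.~J.~Charatonik and W.~J.~Charatonik from 1997. More generally, we prove that the circle is the only nondegenerate Peano continuum that is homogeneous with respect to confluent maps and contains no copy of $L_0$. As applications we classify the monotonely homogeneous local dendrites and obtain a dichotomy for monotonely homogeneous dendroids.
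\end{abstract}
\maketitle

\section{Introduction}

A continuum $X$ is \emph{monotonely homogeneous} if for all $p,q\in X$ there is a monotone surjection $f\colon X\to X$ with $f(p)=q$. \emph{Confluent homogeneity} is defined in the same way, and it is a weaker condition because monotone maps are confluent. A nondegenerate dendrite has both endpoints and cut points, so it is never homogeneous in the usual sense. Nevertheless, Kato \cite{Kato} found a monotonely homogeneous dendrite, and J.~J.~Charatonik \cite{Ch91} showed that the standard universal dendrites are monotonely homogeneous.

Monotone homogeneity is shared by any two continua that are monotone images of each other. The dendrites equivalent in this sense to the universal ones are those containing a particular dendrite $L_0$, constructed by Omiljanowski \cite{Ch91,CCP}. Containing $L_0$ is therefore sufficient for a dendrite to be monotonely homogeneous. J.~J.~Charatonik and W.~J.~Charatonik \cite{CC} studied sufficient and necessary conditions, asked whether this one is also necessary, and asked for a structural characterization of monotonely homogeneous dendrites. The topic is also the first one in the problem survey \cite{Ch03}. To our knowledge both problems have remained open. We settle them as follows.

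\begin{thm}\label{thm: main1}
For a nondegenerate dendrite $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is monotonely homogeneous.
\item $X$ is confluently homogeneous.
\item $X$ contains a homeomorphic copy of $L_0$.
\item Every dendrite is a monotone image of $X$.
\end{enumerate}
\end{thm}

The implications $(3)\Leftrightarrow(4)\Rightarrow(1)\Rightarrow(2)$ are known, see Theorem \ref{thm: L0}. We prove the remaining implication $(2)\Rightarrow(3)$ for all locally connected continua, with one unavoidable exception. See Theorems \ref{thm: irregular} and \ref{thm: regular} for the two halves of the argument.

\begin{thm}\label{thm: main2}
A nondegenerate confluently homogeneous Peano continuum is either a simple closed curve or contains a homeomorphic copy of $L_0$.
\end{thm}

The proof studies combs whose teeth end in a fixed closed set $Z$, and measures a comb by the Cantor--Bendixson rank of the set where its teeth are attached. Running through infinitely many combs in succession raises the rank, but it produces an arc that may be impossible to prolong. This is what happens in the Gehman dendrite, where such an arc terminates at an endpoint. Homogeneity lets us pull the arc back so that it can be prolonged. To be able to repeat this near every point of $Z$, we choose $Z$ minimal among the closed sets that can be lifted through all confluent self-maps. All countable ranks then occur, and the classical boundedness theorem for coanalytic ranks leads to a copy of $L_0$.

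Section 2 collects the results from the literature that we need. Section 3 introduces combs and gives a criterion for containing $L_0$. In Section 4 we apply the criterion to Peano continua that are not regular, and in Section 5 to confluently homogeneous regular curves. Section 6 contains the applications to local dendrites and dendroids.

\section{Peano Continua and Confluent Maps}

In this section we fix terminology and state the classical theorems used later. General references are \cite{Kur,Nadler,Whyburn}.

\subsection{Peano continua and regular curves}
A \emph{continuum} is a nonempty compact connected metric space. A \emph{Peano continuum} is a locally connected continuum, and a \emph{dendrite} is a Peano continuum containing no simple closed curve. Connected open subsets of Peano continua are arcwise connected. A continuum is a dendrite if and only if any two of its points are separated by a third one. A nondegenerate Peano continuum containing no simple triod is an arc or a simple closed curve. When an arc containing $x$ and $y$ is understood, $[x,y]$ denotes its subarc between them.

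A point has \emph{order at most $n$} if it has arbitrarily small neighbourhoods with at most $n$ boundary points. It is \emph{regular} if it has arbitrarily small neighbourhoods with finite boundary. A \emph{regular curve} is a continuum all of whose points are regular. Dendrites are regular curves, and every subcontinuum of a regular curve is a Peano continuum. A point $x$ of a Peano continuum is \emph{locally separating} if $V\setminus\{x\}$ is disconnected for some connected open set $V\ni x$.

\begin{thm}\label{thm: order}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item \textup{(Whyburn \cite[Chapter III]{Whyburn})} All but countably many locally separating points of $X$ have order two.
\item \textup{(Menger, N\"obeling, see \cite[\S51]{Kur})} A point of order at least $n$ is a common endpoint of $n$ arcs that are otherwise pairwise disjoint.
\end{enumerate}
\end{thm}

A family of sets is \emph{null} if for every $\varepsilon>0$ only finitely many of its members have diameter at least $\varepsilon$.

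\begin{remark}\label{rem: null}
Let $X$ be a regular curve and $\varepsilon>0$. Cover $X$ by finitely many open sets of diameter less than $\varepsilon$ with finite boundaries. A continuum of diameter at least $\varepsilon$ meets one of these boundaries. Hence there is a number $N(\varepsilon)$ bounding the size of every family of pairwise disjoint subcontinua of diameter at least $\varepsilon$. In particular, every family of pairwise disjoint subcontinua of $X$ is null.
\end{remark}

\subsection{Monotone and confluent maps}
Let $f\colon X\to Y$ be a continuous surjection between continua. It is \emph{monotone} if its fibres are connected, in which case preimages of continua are continua. It is \emph{light} if its fibres are totally disconnected. It is \emph{confluent} if, for each continuum $K\subseteq Y$, every component of $f^{-1}(K)$ is mapped onto $K$. Monotone images of dendrites are dendrites.

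\begin{thm}[\cite{LR}]\label{thm: factor}
Every confluent map $f$ between Peano continua factors as $f=\ell\circ m$, where $m$ is monotone and $\ell$ is light and open. The fibres of $m$ are the components of the fibres of $f$.
\end{thm}

\begin{thm}[\protect{\cite[Chapter X, (2.4)]{Whyburn}}]\label{thm: whyburn}
Let $\ell\colon Y\to X$ be a light open surjection between continua, let $D\subseteq X$ be a dendrite and let $y\in\ell^{-1}(D)$. There is a dendrite $\tilde D\subseteq Y$ containing $y$ which $\ell$ maps homeomorphically onto $D$.
\end{thm}

\subsection{Omiljanowski's dendrite}
Place a Cantor set in the middle third of a segment, and erect a short segment at the midpoint of each interval contiguous to the Cantor set. Repeat this on all the new segments, and so on. The closure of the union is the dendrite $L_0$ \cite[Example 6.9]{Ch91}. We use it only through the following theorem.

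\begin{thm}[\cite{Ch91}, see also \cite{CC,CCP}]\label{thm: L0}
For a dendrite $D$ the following are equivalent.
\begin{enumerate}
\item $D$ contains a copy of $L_0$.
\item Some monotone image of $D$ has a dense set of ramification points.
\item Every dendrite is a monotone image of $D$.
\end{enumerate}
A dendrite with these properties is monotonely homogeneous.
\end{thm}

\subsection{Cantor--Bendixson derivatives}
We write $B^{(\alpha)}$ for the $\alpha$-th Cantor--Bendixson derivative of a compact set $B$, with $B^{(0)}=B$. Derivatives commute with finite unions of compact sets. If $g\colon B_1\to B_2$ is a continuous surjection between compact metric spaces, an induction on $\alpha$ gives
\begin{equation}\label{eq: CB}
B_2^{(\alpha)}\subseteq g\bigl(B_1^{(\alpha)}\bigr).
\end{equation}

\begin{thm}[\protect{\cite[Section 34.D and Theorem 35.23]{Kechris}}]\label{thm: bounded}
Let $\mathcal B$ be an analytic subset of the hyperspace of compact subsets of $[0,1]$. If all members of $\mathcal B$ are countable, then there is $\alpha<\omega_1$ such that $B^{(\alpha)}=\varnothing$ for all $B\in\mathcal B$.
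\end{thm}

\section{Combs and Omiljanowski's Dendrite}

Throughout this section $X$ is a nondegenerate Peano continuum and $Z\subseteq X$ is a nonempty closed set. No homogeneity is assumed.

\subsection{Combs and bridges}

\begin{defn}
A \emph{$Z$-comb} $C$ consists of an arc $A\subseteq X$, the \emph{spine}, and a countable null family of pairwise disjoint arcs in $X$, the \emph{teeth}. Each tooth meets $A$ exactly in one of its endpoints, its \emph{base}, and its other endpoint, its \emph{tip}, belongs to $Z$. We identify $C$ with the union of its spine and teeth, which is a dendrite. The closure of the set of bases is denoted by $B(C)$. The comb is \emph{thick} if $B(C)$ is uncountable.
\end{defn}

Since the teeth form a null family, $B(C)^{(1)}\subseteq Z$. Discarding finitely many teeth does not change $B(C)^{(\alpha)}$ for $\alpha\geq1$.

\begin{defn}
A \emph{bridge} is a $Z$-comb $C$ such that both endpoints of its spine lie in $Z\setminus B(C)$. For $1\leq\alpha<\omega_1$, an \emph{$\alpha$-bridge} is a bridge with $B(C)^{(\alpha)}\neq\varnothing$. A \emph{$0$-bridge}, or \emph{$Z$-triod}, is a bridge with exactly one tooth, that is, a simple triod with all three endpoints in $Z$. We consider the statements
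\begin{equation}\tag{$P_\alpha$}
\text{every open set that meets $Z$ contains an $\alpha$-bridge.}
\end{equation}
\end{defn}

The first lemma says that a comb can be entered at any point.

\begin{lemma}\label{lem: enter}
Let $D$ be a $Z$-comb and $x\in D$.
\begin{enumerate}
\item If $D$ is an $\alpha$-bridge, then $D$ contains a $Z$-comb $D'$ with $B(D')^{(\alpha)}\neq\varnothing$ whose spine runs from $x$ to a point of $Z\setminus B(D')$.
\item If $D$ is thick, then $D$ contains a thick $Z$-comb whose spine starts at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $D$ is a $Z$-triod, go from $x$ to the vertex and leave along a second leg. The third leg serves as a tooth.

In the other cases, let $y$ be the base of the tooth containing $x$ if there is one, and let $y=x$ otherwise. Let $B_-$ and $B_+$ be the closures of the sets of bases lying strictly on the two sides of $y$. Then $B(D)\subseteq B_-\cup B_+\cup\{y\}$. So one of $B_-$, $B_+$ has nonempty $\alpha$-th derivative in case (1), and is uncountable in case (2). Go from $x$ to $y$ and then to the end of the spine on that side, keeping the teeth on that side.
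\end{proof}

\subsection{Thick combs}

\begin{prop}\label{prop: thick}
If every open set that meets $Z$ contains a thick $Z$-comb, then $X$ contains a copy of $L_0$.
\end{prop}
\begin{proof}
First observe that a thick comb $C$ has a set of bases of order type $\mathbb Q$. Call two bases \emph{far} if $B(C)$ has uncountably many points between them. Such pairs exist. If $b,b'$ are far, take three condensation points of $B(C)$ strictly between them. A base close to the middle one is far from both $b$ and $b'$. Iterating this gives the required set.

For finite sequences $\sigma$ of natural numbers we recursively construct open sets $V_\sigma$ and thick combs $C_\sigma$, with spine $A_\sigma$ and with teeth contained in $V_\sigma$. Start with $V_\varnothing=X$ and any thick comb. Given $C_\sigma$, select teeth $T_{\sigma n}$, $n<\omega$, of diameter less than $2^{-|\sigma|-2}$, whose bases $b_{\sigma n}$ have order type $\mathbb Q$. The tip of $T_{\sigma n}$ lies outside the compact set $A_\sigma\cup\bigcup_{k\neq n}T_{\sigma k}$. We can therefore choose connected open neighbourhoods $V_{\sigma n}$ of the tips, of diameter less than $2^{-|\sigma|-n-2}$, such that the sets
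$$N_{\sigma n}=T_{\sigma n}\cup\overline{V_{\sigma n}}$$
are pairwise disjoint, are contained in $V_\sigma$, and satisfy $N_{\sigma n}\cap A_\sigma=\{b_{\sigma n}\}$. Take a thick comb in $V_{\sigma n}$. Join $b_{\sigma n}$ to it by an arc in $T_{\sigma n}\cup V_{\sigma n}$ meeting it only in the last point, and continue as in Lemma \ref{lem: enter}(2). This gives a thick comb $C_{\sigma n}\subseteq N_{\sigma n}$ whose spine starts at $b_{\sigma n}$ and whose teeth lie in $V_{\sigma n}$.

Let $D_\sigma$ be the closure of $\bigcup_{\tau\supseteq\sigma}A_\tau$, and put $D=D_\varnothing$. The continua $D_{\sigma n}\subseteq N_{\sigma n}$, $n<\omega$, form a null family, so
$$D_\sigma=A_\sigma\cup\bigcup_n D_{\sigma n}.$$
It follows by induction that $D_\sigma\setminus\{b_\sigma\}$ is open in $D$ for $\sigma\neq\varnothing$. Hence there is a retraction $r_\sigma\colon D\to A_\sigma$ sending each $D_{\sigma n}$ to $b_{\sigma n}$ and $D\setminus D_\sigma$ to $b_\sigma$. Given distinct $x,y\in D$, let $\sigma$ be the longest sequence with $x,y\in D_\sigma$. Then $r_\sigma(x)\neq r_\sigma(y)$. Any point of $A_\sigma$ strictly between these two, other than the $b_{\sigma n}$, separates $x$ from $y$ in $D$. Thus $D$ is a dendrite.

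For each $\sigma$, choose a monotone map $\varphi_\sigma\colon A_\sigma\to[0,1]$ sending the points $b_{\sigma n}$ bijectively onto $\mathbb Q\cap(0,1)$, with $\varphi_\sigma(b_\sigma)=0$ if $\sigma\neq\varnothing$. Take all fibres of all the $\varphi_\sigma$, and unite $\varphi_{\sigma n}^{-1}(0)$ with the fibre of $\varphi_\sigma$ containing $b_{\sigma n}$. Together with the remaining singletons, this is a partition of $D$ into continua. It is null by Remark \ref{rem: null}, hence upper semicontinuous, so its quotient map $\pi$ is a monotone map onto a dendrite. Each $\pi(A_\sigma)$ is an arc, and the points $\pi(b_{\sigma n})$ are ramification points that are dense in it. The union of these arcs is dense in $\pi(D)$. By Theorem \ref{thm: L0}, $D$ contains a copy of $L_0$.
\end{proof}

\begin{cor}\label{cor: criterion}
If $(P_\alpha)$ holds for all $1\leq\alpha<\omega_1$, then $X$ contains a copy of $L_0$.
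\end{cor}
\begin{proof}
Let $U$ be an open set meeting $Z$. Consider the sequences $(\gamma,\tau_0,\tau_1,\ldots)$ of embeddings $[0,1]\to U$ that parametrize the spine and teeth of a $Z$-comb $C$ with infinitely many teeth, where $\tau_i(0)$ is the base. They form a Borel subset of $C([0,1],X)^\omega$, and $\gamma^{-1}(B(C))$ is a Borel function of the sequence. Its values form an analytic family of compact sets of unbounded Cantor--Bendixson rank. By Theorem \ref{thm: bounded} one of them is uncountable, so $U$ contains a thick comb. Now apply Proposition \ref{prop: thick}.
\end{proof}

\subsection{Rays and exits}
We will establish $(P_\beta)$ by induction, in two steps. The first step raises the rank, and the second one turns the result into a bridge.

\begin{defn}
Let $1\leq\beta<\omega_1$. A \emph{$\beta$-ray at $s$} is a $Z$-comb $C$ such that $s$ is an endpoint of its spine, $s$ is not a base, and $s\in B(C)^{(\beta)}$. In particular $s\in Z$. An \emph{exit} for $C$ is an arc from $s$ to a point of $Z\setminus\{s\}$ which, within some neighbourhood of $s$, meets $C$ only in $s$.
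\end{defn}

\begin{remark}\label{rem: shrink}
Teeth with bases close to $s$ are small. So for every neighbourhood $O$ of $s$, a $\beta$-ray at $s$ contains a $\beta$-ray at $s$ lying in $O$. In particular, after shrinking the ray we may assume that a given exit meets it only in $s$.
\end{remark}

\begin{lemma}\label{lem: ray}
Suppose that $\beta=1$ and $(P_0)$ holds, or that $2\leq\beta<\omega_1$ and $(P_\alpha)$ holds for all $1\leq\alpha<\beta$. Then every open set $U$ that meets $Z$ contains a $\beta$-ray.
\end{lemma}
\begin{proof}
Fix a nondecreasing sequence $(\alpha_n)$ such that each $(P_{\alpha_n})$ holds and $\sup_n(\alpha_n+1)=\beta$. Put $V_{-1}=U$, and let $C_0\subseteq U$ be an arc from a point $a$ to a point $z_0\in Z$, viewed as a comb without teeth.

Suppose we have a $Z$-comb $C_n$ whose spine runs from $a$ to a point $z_n\in(Z\cap V_{n-1})\setminus B(C_n)$. Choose $w_n\neq z_n$ on the spine, beyond $B(C_n)$ and beyond $w_{n-1}$ if $n>0$, with $[w_n,z_n]\subseteq V_{n-1}$. Let $K_n$ be the union of $[a,w_n]$ and the teeth of $C_n$. Choose a connected open set $V_n\ni z_n$ with
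$$\diam V_n<2^{-n}\quad\text{and}\quad\overline{V_n}\subseteq V_{n-1}\setminus K_n.$$
Take an $\alpha_n$-bridge $D\subseteq V_n$, and an arc $J\subseteq[w_n,z_n]\cup V_n$ from $w_n$ to $D$ meeting $D$ only in its last point $x$. Let $D'$ be given by Lemma \ref{lem: enter}(1). Then $C_{n+1}=K_n\cup J\cup D'$ is a $Z$-comb whose spine ends at a point $z_{n+1}\in(Z\cap V_n)\setminus B(C_{n+1})$.

Let $s$ be the unique point of $\bigcap_n\overline{V_n}$. The sets $K_n$ increase and miss $s$, and $K_{n+1}\setminus K_n\subseteq V_{n-1}$. Hence $C=\{s\}\cup\bigcup_nK_n$ is a $Z$-comb whose spine ends at $s$. Each $V_n\setminus\{s\}$ meets $B(C)^{(\alpha_n)}$, so $s\in B(C)^{(\beta)}$.
\end{proof}

\begin{lemma}\label{lem: exit}
If some $\beta$-ray has an exit contained in an open set $U$, then $U$ contains a $\beta$-bridge.
\end{lemma}
\begin{proof}
Let $C$ be a $\beta$-ray at $s$ with an exit $E\subseteq U$. By Remark \ref{rem: shrink} we may assume that $C\subseteq U$ and $C\cap E=\{s\}$. Pick a tooth $T$, with base $b$. The arc $T\cup[b,s]\cup E$, with the teeth whose bases lie strictly between $b$ and $s$, is a $\beta$-bridge.
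\end{proof}

\section{Peano Continua That Are Not Regular}

In this section exits are supplied by points of large order. The rerouting in the proof is of a kind familiar from the theory of ends of infinite graphs.

\begin{thm}\label{thm: irregular}
A Peano continuum with uncountably many points of order at least four contains a copy of $L_0$. In particular, so does every Peano continuum that is not a regular curve.
\end{thm}
\begin{proof}
We start with the second sentence. Suppose that a continuum has only countably many points that are not regular. Every point is then the centre of arbitrarily small balls whose boundaries consist of regular points. Cover such a boundary by finitely many small open sets with finite boundaries, and add them to the ball. The union has finite boundary, so the continuum is regular. It is therefore enough to prove the first sentence.

Let $X$ be as in that sentence. Its points of order at least four form an uncountable $F_\sigma$ set. By Theorem \ref{thm: order}(1), there is a Cantor set $Z$ consisting of such points, none of which is locally separating. We first note the following.

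\smallskip
$(*)$ \emph{If $C$ is a $\beta$-ray at $s$, and some arc $F$ starting at $s$ meets $C$ only in $s$, then every open neighbourhood of $s$ contains a $\beta$-bridge.}
\smallskip

Indeed, let $V\ni s$ be connected and open, and shorten $F$ so that $F\subseteq V$. Since $V\setminus\{s\}$ is connected, it contains a path from the other endpoint of $F$ to $Z$. The union of $F$ and this path contains an exit for $C$, and Lemma \ref{lem: exit} applies.

By Corollary \ref{cor: criterion} it suffices to prove $(P_\beta)$ for all $\beta\geq1$, which we do by induction. Fix an open set $U$ meeting $Z$. By Theorem \ref{thm: order}(2), every $s\in Z$ is a common endpoint of four otherwise disjoint arcs. Any sequence in $X\setminus\{s\}$ has a subsequence that avoids three of these arcs.

\medskip
\textbf{Case 1: $\beta=1$.} Pick $s\in Z\cap U$. By the last observation there are arcs $E_1,E_2,E_3$ starting at $s$ and otherwise disjoint, and points $t_n\in Z$ outside $E=E_1\cup E_2\cup E_3$ converging to $s$. Since $s$ is not locally separating, we can join $t_n$ to $E$ by an arc $T_n$ that avoids $s$ and meets $E$ only in its last point, in such a way that the $T_n$ converge to $s$. After passing to a subsequence, the $T_n$ are pairwise disjoint and all end on the same arc, say $E_1$. They are the teeth of a $1$-ray at $s$ with spine $E_1$. Apply $(*)$ with $F=E_2$.

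\medskip
\textbf{Case 2: $\beta\geq2$.} By Lemma \ref{lem: ray} there is a $\beta$-ray $C$ at some $s\in U$. Let $A$ be its spine. Choose a nondecreasing sequence of ordinals $\alpha_n\geq1$ with $\sup_n(\alpha_n+1)=\beta$, and points $y_n\in B(C)^{(\alpha_n)}\setminus\{s\}$ converging to $s$. After passing to a subsequence, there are arcs $E_1,E_2,E_3$ starting at $s$ and otherwise disjoint whose union $E$ contains no $y_n$.

We claim that there is an arc $A'\subseteq A\cup E$ ending at $s$ which meets some $E_k$ only in $s$, and which for infinitely many $n$ contains a neighbourhood of $y_n$ in $A$. If $s$ is isolated in $A\cap E$, take a terminal subarc of $A$. Otherwise, for large $n$, the closure of the component of $y_n$ in $A\setminus E$ is an arc $S_n$ with both endpoints in $E\setminus\{s\}$, and these arcs converge to $s$. Pass to a subsequence such that:
\begin{itemize}
\item the $S_n$ are pairwise disjoint;
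\item every $S_n$ joins $E_i$ to $E_j$, for fixed and possibly equal $i,j$;
\item along each of $E_i$ and $E_j$, the endpoints of $S_{n+1}$ are closer to $s$ than those of $S_n$.
\end{itemize}
Traverse the arcs $S_n$ in order, and move from each one to the next along $E_i$ or $E_j$, alternating between the two if $i\neq j$. Adding $s$ gives an arc $A'$ as claimed, for any $k\notin\{i,j\}$.

Keep the teeth of $C$ that are disjoint from $E$ and have their bases on $A'$. With the spine $A'$ they form a $Z$-comb $C'$. Since $y_n\notin E$, only finitely many teeth with bases near $y_n$ are lost, for each $n$ in the subsequence. Hence $y_n\in B(C')^{(\alpha_n)}$ for these $n$, and $C'$ is a $\beta$-ray at $s$. Apply $(*)$ with $F=E_k$.
\end{proof}

\section{Confluently Homogeneous Regular Curves}

In this section $X$ is a regular curve. For a confluent map $f\colon X\to X$ we always write $f=\ell\circ m$ as in Theorem \ref{thm: factor}.

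\subsection{Lifting combs}

\begin{lemma}\label{lem: arc}
Let $m\colon X\to Y$ be monotone, let $A\subseteq Y$ be an arc with endpoints $a,c$, and let $a'\in m^{-1}(a)$ and $c'\in m^{-1}(c)$. There is an arc from $a'$ to $c'$ which $m$ maps monotonically onto $A$.
\end{lemma}
\begin{proof}
Identify $A$ with $[0,1]$, so that $a=0$ and $c=1$. The continuum $m^{-1}(A)$ is arcwise connected, so there is an embedding $\gamma\colon[0,1]\to m^{-1}(A)$ from $a'$ to $c'$. Let
$$M(t)=\max_{u\leq t}m(\gamma(u)).$$
Each $M^{-1}(y)$ is a point or an interval, and $m\circ\gamma$ takes the value $y$ at its endpoints. Whenever it is an interval, redefine $\gamma$ on it to be an embedding into the continuum $m^{-1}(y)$ with the same endpoints. The new arcs are pairwise disjoint, so they form a null family by Remark \ref{rem: null}. The resulting map $\gamma'$ is therefore a uniform limit of continuous maps. It satisfies $m\circ\gamma'=M$ and is injective on each fibre of $M$, so it parametrizes the required arc.
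\end{proof}

\begin{defn}
A set $S\subseteq X$ is \emph{liftable} if for every confluent $f\colon X\to X$ and every $s\in S$, each component of $f^{-1}(s)$ meets $S$. Equivalently, $\ell^{-1}(S)\subseteq m(S)$ for every such $f$.
\end{defn}

\begin{remark}\label{rem: liftable}
If $S$ is liftable, then so are its closure and its set of accumulation points. To see this, let $s_n\in S\setminus\{s\}$ converge to $s$, and let $y\in\ell^{-1}(s)$. As $\ell$ is open, there are $y_n\in\ell^{-1}(s_n)$ converging to $y$. Choose $x_n\in S\cap m^{-1}(y_n)$. Any cluster point of $(x_n)$ lies in $m^{-1}(y)$ and is an accumulation point of $S$.

By compactness of the components of fibres, the intersection of a chain of closed liftable sets is also liftable.
\end{remark}

\begin{lemma}\label{lem: lift}
Let $Z$ be closed and liftable, let $C$ be a $Z$-comb whose spine has endpoints $a,c$, and let $f\colon X\to X$ be confluent. Let $\tilde C$ be a dendrite which $\ell$ maps homeomorphically onto $C$, and let $\tilde a,\tilde c\in\tilde C$ be the points over $a,c$. For all $a'\in m^{-1}(\tilde a)$ and $c'\in m^{-1}(\tilde c)$ there is a $Z$-comb $C'\subseteq m^{-1}(\tilde C)$ such that:
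\begin{enumerate}
\item its spine runs from $a'$ to $c'$, and $f$ maps it monotonically onto the spine of $C$;
\item $f$ maps the bases of $C'$ bijectively onto those of $C$;
\item $B(C)^{(\alpha)}\subseteq f\bigl(B(C')^{(\alpha)}\bigr)$ for every $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem: arc} provides the spine $A'$. For a tooth $T$ of $C$, let $\tilde T\subseteq\tilde C$ be the arc over it. Since $Z$ is liftable, the continuum $m^{-1}(\tilde T)$ contains a point of $Z$ over the tip of $T$. It meets $A'$, and does so only over the base of $T$. Join that point of $Z$ to $A'$ by an arc in $m^{-1}(\tilde T)$ meeting $A'$ only in its last point. These arcs are pairwise disjoint, hence null, and we take them as teeth. This gives (1) and (2), and (3) follows from \eqref{eq: CB}.
\end{proof}

We call $C'$ a \emph{lift of $C$ through $y$} if $y\in\tilde C$. By Theorem \ref{thm: whyburn}, there are lifts through every $y\in\ell^{-1}(C)$. If $a\in Z$, then $a'$ can be chosen in $Z$, and likewise for $c$. In particular $Z$-triods lift to $Z$-triods.

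\subsection{A minimal liftable set}
For the rest of this section, assume that $X$ is nondegenerate, confluently homogeneous, and not a simple closed curve. Let $R$ be the set of vertices of simple triods in $X$.

\begin{lemma}\label{lem: minimal}
There is a perfect set $Z\subseteq\overline R$ which is minimal among the nonempty closed liftable subsets of $X$.
\end{lemma}
\begin{proof}
Suppose that $X$ is an arc, and let a confluent map $f$ send an endpoint $p$ to an interior point. Then $m(X)$ is an arc with endpoint $m(p)$, while Theorem \ref{thm: whyburn} places $m(p)$ in the interior of a subarc. This is impossible, so $X$ is not an arc and $R\neq\varnothing$.

A simple triod is an $X$-comb with one tooth, so $R$ is liftable by Lemma \ref{lem: lift}. By Remark \ref{rem: liftable} and Zorn's lemma, $\overline R$ contains a minimal nonempty closed liftable set $Z$. Every confluent $f$ satisfies $Z\subseteq f(Z)$. If $Z$ were finite, this would give $f(Z)=Z$ for all $f$, contradicting homogeneity. So $Z^{(1)}$ is nonempty. It is closed and liftable, hence equal to $Z$.
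\end{proof}

Fix such a set $Z$.

\begin{lemma}\label{lem: P0}
The statement $(P_0)$ holds for $Z$.
\end{lemma}
\begin{proof}
We first show that every connected open set $V$ meeting $Z$ contains a simple triod with at least two endpoints in $Z$. Connecting three points of $Z\cap V$ inside $V$, we get either a $Z$-triod, or an arc $J$ with both endpoints and an interior point $z$ in $Z$. In the latter case, take a connected open neighbourhood $V'\subseteq V$ of $z$ that misses the endpoints of $J$. As $z\in\overline R$, the set $V'$ is not contained in $J$. Joining a point of $V'\setminus J$ to $J$ inside $V'$ gives the triod.

Next we show by induction on $n$ that there are $n$ pairwise disjoint $Z$-triods whose union misses some point of $Z$. Suppose $T_1,\ldots,T_n$ miss $z\in Z$. Since $Z$ is perfect, some connected open set $V$ meets $Z$ and is disjoint from $\{z\}\cup T_1\cup\cdots\cup T_n$. Take a simple triod $T\subseteq V$ with two endpoints in $Z$ and third endpoint $q$. View it as a $Z$-comb whose spine ends at $q$. Pick $p\in Z$ and a confluent $f$ with $f(p)=q$. Lifting $T$ through $m(p)$, with the spine ending at $p$, gives a $Z$-triod in $f^{-1}(T)$. There is also a $Z$-triod in each $f^{-1}(T_i)$, and a point of $Z$ in $f^{-1}(z)$. This completes the induction.

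Call a set \emph{large} if it contains arbitrarily large finite families of pairwise disjoint $Z$-triods. We have shown that $X$ is large. Let $Z^*$ be the set of points all of whose neighbourhoods are large. It is a closed subset of $Z$.

\emph{A compact set $F$ all of whose neighbourhoods are large meets $Z^*$.} Otherwise $F$ is covered by finitely many open sets $O_j$, where $O_j$ contains at most $n_j$ pairwise disjoint $Z$-triods. Choose a neighbourhood $O$ of $F$ and $\varepsilon>0$ such that every subset of $O$ of diameter less than $\varepsilon$ lies in some $O_j$. By Remark \ref{rem: null}, $O$ contains at most $N(\varepsilon)+\sum_jn_j$ pairwise disjoint $Z$-triods, a contradiction.

In particular $Z^*\neq\varnothing$. To see that $Z^*$ is liftable, let $f$ be confluent, $z\in Z^*$ and $y\in\ell^{-1}(z)$. It is enough to show that every open set $O\supseteq m^{-1}(y)$ is large. Since $\ell$ is light, there is an open set $O'\ni y$ with $m^{-1}(O')\subseteq O$ and $z\notin\ell(\partial O')$. The set
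$$U=\ell(O')\setminus\ell(\partial O')$$
is an open neighbourhood of $z$, so it is large. Every $Z$-triod $T\subseteq U$ has a lift through a point of $O'$. The corresponding set $\tilde T$ misses $\partial O'$, so $\tilde T\subseteq O'$ and the lift lies in $O$. Disjoint triods have disjoint lifts, so $O$ is large.

By minimality $Z^*=Z$, which implies $(P_0)$.
\end{proof}

\subsection{Finding exits}

\begin{thm}\label{thm: regular}
A nondegenerate confluently homogeneous regular curve which is not a simple closed curve contains a copy of $L_0$.
\end{thm}
\begin{proof}
We keep the set $Z$ from above and distinguish two cases.

\medskip
\textbf{Case 1: every arc with both endpoints in $Z$ is contained in $Z$.} Then every $Z$-triod is contained in $Z$. Let $U$ be an open set meeting $Z$. It contains an arc $A\subseteq Z$. Enumerate a countable base $(I_n)$ of nonempty open subsets of $A$. Having chosen teeth $T_0,\ldots,T_{n-1}$, take a connected open set $V\subseteq U$ that misses them and satisfies $\varnothing\neq V\cap A\subseteq I_n$. By Lemma \ref{lem: P0}, $V$ contains a $Z$-triod, and so a point of $Z\setminus A$. Joining this point to $A$ inside $V$ gives a tooth $T_n$ with base in $I_n$. The teeth form a null family by Remark \ref{rem: null}, and their bases are dense in $A$. Thus $U$ contains a thick $Z$-comb, and Proposition \ref{prop: thick} applies.

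\medskip
\textbf{Case 2: some arc $J$ with both endpoints in $Z$ contains a point $p\notin Z$.} By Corollary \ref{cor: criterion} it suffices to prove $(P_\beta)$ for all $\beta<\omega_1$. We know $(P_0)$, so let $\beta\geq1$ and assume $(P_\alpha)$ for all $\alpha<\beta$. Let $S\subseteq Z$ be the set of points at which there is a $\beta$-ray having an exit.

\smallskip
\emph{The set $S$ is nonempty.} By Lemma \ref{lem: ray} there is a $\beta$-ray $C$ at some point $q$. Choose a confluent $f$ with $f(p)=q$. Let $C'$ be a lift of $C$ through $m(p)$ whose spine ends at $p$, and let $s$ be the first point of this spine in $f^{-1}(q)$. All bases of $C'$ precede $s$, so $s$ is the only possible point of $B(C')$ over $q$. By Lemma \ref{lem: lift}(3) we have $s\in B(C')^{(\beta)}$. Hence the part of $C'$ up to $s$ is a $\beta$-ray at $s$. Moreover $s\in Z$, so $s\neq p$.

The point $p$ divides $J$ into two arcs, and one of them, say $J_1$, misses $s$. The union of $J_1$ with the part $[s,p]$ of the spine contains an arc from $s$ to the endpoint of $J_1$ that lies in $Z$. Near $s$ this arc is contained in $[s,p]$, so it is an exit. Thus $s\in S$.

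\smallskip
\emph{The set $S$ is liftable.} Let $s\in S$, let $f$ be confluent and let $y\in\ell^{-1}(s)$. By Remark \ref{rem: shrink}, there are a $\beta$-ray $C$ at $s$ and an exit $E$ with $C\cap E=\{s\}$. Then $C\cup E$ is a $Z$-comb whose spine ends in $Z$. Lift it through $y$ so that the lifted spine ends in $Z$ too. The first point $s'$ of that spine over $s$ lies in $m^{-1}(y)$. As in the previous step, the part of the lift up to $s'$ is a $\beta$-ray at $s'$, and the rest of the spine is an exit for it. Thus $s'\in S$.

\smallskip
By Remark \ref{rem: liftable} and minimality, $S$ is dense in $Z$. It remains to make the exits small. Let $U$ be an open set meeting $Z$, and choose an open set $V$ with finite boundary such that $V\cap Z\neq\varnothing$ and $\overline V\subseteq U$. Since $Z$ is perfect, $S\cap V$ is infinite. For each $s\in S\cap V$, fix a $\beta$-ray at $s$ and an exit for it. If one of these exits lies in $V$, we are done by Lemma \ref{lem: exit}.

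Otherwise, let $F_s$ be the part of the exit from $s$ to its first point in $\partial V$. As $\partial V$ is finite, there are $s\neq t$ with $F_s\cap F_t\neq\varnothing$. If $t\in F_s$, then the subarc of $F_s$ from $s$ to $t$ is an exit for the ray at $s$. If $t\notin F_s$, then $F_t\cup F_s$ contains an arc from $t$ to $s$. This arc coincides with $F_t$ near $t$, so it is an exit for the ray at $t$. In both cases the exit lies in $U$, and Lemma \ref{lem: exit} gives a $\beta$-bridge in $U$. This proves $(P_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main1} and \ref{thm: main2}]
Theorem \ref{thm: main2} follows from Theorem \ref{thm: irregular} if the continuum is not regular, and from Theorem \ref{thm: regular} if it is. It gives the implication $(2)\Rightarrow(3)$ of Theorem \ref{thm: main1}. The implications $(3)\Leftrightarrow(4)\Rightarrow(1)$ are contained in Theorem \ref{thm: L0}, and $(1)\Rightarrow(2)$ holds because monotone maps are confluent.
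\end{proof}

\section{Local Dendrites and Dendroids}

We finish with two applications. A \emph{local dendrite} is a Peano continuum containing only finitely many simple closed curves. Such a continuum is a regular curve \cite[\S51]{Kur}.

\begin{cor}\label{cor: local}
A nondegenerate local dendrite is monotonely homogeneous if and only if it is a simple closed curve or a dendrite containing a copy of $L_0$.
\end{cor}
\begin{proof}
By Theorem \ref{thm: main1}, we only need to consider a monotonely homogeneous local dendrite $X$ in which the union $G$ of all simple closed curves is nonempty. Let $f\colon X\to X$ be monotone. Write a simple closed curve $\Sigma$ as a union of two arcs with common endpoints. By Lemma \ref{lem: arc}, they lift to two arcs with common endpoints. These lifts meet only over the two endpoints, so their union contains a simple closed curve $\Sigma'$ with $f(\Sigma')=\Sigma$.

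The assignment $\Sigma\mapsto\Sigma'$ is an injection of a finite set into itself, so it is onto. Therefore $f(G)=G$, and homogeneity forces $X=G$. Then $X$ is a finite graph and contains no copy of $L_0$. By Theorem \ref{thm: main2} it is a simple closed curve.
\end{proof}

In particular, attaching a circle to $L_0$ at one point shows that the converse of Theorem \ref{thm: main2} fails for monotone homogeneity outside the class of dendrites. We do not obtain a characterization for arbitrary Peano continua.

A continuum is \emph{hereditarily unicoherent} if the intersection of any two of its subcontinua is connected. The intersection of any family of subcontinua is then connected as well. All dendroids have this property, and the last corollary needs no local connectedness.

\begin{cor}
Let $X$ be a monotonely homogeneous, hereditarily unicoherent continuum. If $X$ has a monotone map onto an arc, then it has a monotone map onto every dendrite.
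\end{cor}
\begin{proof}
Since $X^2$ is second countable, there are monotone maps $g_n\colon X\to D_n$ onto dendrites such that any two points separated by some monotone map onto a dendrite are separated by some $g_n$. Let $\pi=(g_n)_n$ and $Y=\pi(X)$. By hypothesis $Y$ is nondegenerate.

For continua $K_n\subseteq D_n$, the set $\bigcap_ng_n^{-1}(K_n)$ is connected. Taking the $K_n$ to be points shows that $\pi$ is monotone. Taking finitely many of them to be small connected closed neighbourhoods, and the others to be $D_n$, shows that $Y$ is locally connected. As a monotone image of $X$, the continuum $Y$ is hereditarily unicoherent, so it is a dendrite.

If $f\colon X\to X$ is monotone, then $\pi\circ f$ is a monotone map onto a dendrite, so it is constant on the fibres of $\pi$. Hence $\pi\circ f=\bar f\circ\pi$ for a continuous surjection $\bar f\colon Y\to Y$. The fibres of $\bar f$ are images under $\pi$ of fibres of $\pi\circ f$, so $\bar f$ is monotone. Thus $Y$ is monotonely homogeneous. By Theorem \ref{thm: main1}, every dendrite is a monotone image of $Y$, and hence of $X$.
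\end{proof}

\end{document}
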